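\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The diamond theorem for fundamental groups]{A short proof of the diamond theorem for fundamental groups of affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth affine curve whose base field is countable, algebraically closed, and of characteristic $p>0$. Bary-Soroker and Kumar proved an analogue of Haran's diamond theorem for closed subgroups of $\pi_1(C)$. We give a short proof of their theorem, which also shows that its hypothesis on indices can be dropped. In place of their formal patching construction we take the normal closure of an element of order $p$ in a twisted wreath product. Surjectivity of the resulting solutions is read off from a double commutator.
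\end{abstract}
\maketitle

\section{Introduction}
In characteristic $0$ the \'etale fundamental group of a smooth affine curve over an algebraically closed field is a free profinite group. In characteristic $p>0$ it is never free, but many of its subgroups are.

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth connected affine $k$-curve $C$ with smooth completion $X$. Write $\Pi=\pi_1(C)$. We consider only closed subgroups of profinite groups and only continuous homomorphisms.

The finite quotients of $\Pi$ are known from the proof of Abhyankar's conjecture by Raynaud \cite{Raynaud} and Harbater \cite{Harbater1994}. Pop \cite{Pop} showed, more precisely, that finite embedding problems for $\Pi$ with quasi-$p$ kernel are properly solvable. This fails for kernels of order prime to $p$, and one is led to pass to subgroups. Kumar \cite{Kumar2008,Kumar2009} proved that the commutator subgroup of $\Pi$ is free. Harbater and Stevenson \cite{HS} proved that each finite embedding problem for $\Pi$ becomes properly solvable on some open subgroup, and Jarden \cite{Jarden} found a group theoretic argument that derives this from Abhyankar's conjecture.

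A subgroup $M$ of a profinite group \emph{lies in a diamond} if it contains the intersection of two normal subgroups without containing either of them. In a free profinite group of infinite rank such an $M$ is free, by a theorem of Haran \cite{Haran}. Bary-Soroker and Kumar \cite{BK} carried this over to $\Pi$. For $g\geq 0$, let $P_g(C)$ be the intersection of the groups $\pi_1(D)$, where $D\to C$ runs over the connected \'etale $\ZZ/p\ZZ$-covers whose smooth completion has genus at least $g$. We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Suppose that $k$ is countable and that $M\leq P_g(C)$ for some $g\geq 0$. If there are $M_1,M_2\lhd \Pi$ with
\[
M_1\cap M_2\leq M,\qquad M_1\not\leq M,\qquad M_2\not\leq M,
\]
then $M$ is a free profinite group of rank $\aleph_0$. In particular, $M$ maps onto the countable power $S^\infty$ of each finite simple group $S$.
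\end{theorem}

This contains both parts of \cite[Theorem~1.1]{BK}. There freeness is obtained under the additional hypothesis $[MM_i:M]\neq p$ for $i=1,2$, and the assertion on $S^\infty$ has a separate proof. With that hypothesis removed, \cite[Corollary~1.2]{BK} becomes a special case:

\begin{corollary}\label{cor:open}
Suppose that $k$ is countable. If $M\leq P_g(C)$ is a proper open subgroup of some $N\lhd\Pi$, then $M$ is free of rank $\aleph_0$.
\end{corollary}

The proof in \cite{BK} treats quasi-$p$ kernels by Pop's theorem. For prime-to-$p$ kernels it constructs covers over $k[[t]]$ by formal patching and then specializes them; see \cite{Kumar2017} for a later development of this method. The outcome is the next statement, which is then combined with the properness criterion \cite[Proposition~4.6]{BHH} and a case analysis of indices.

\begin{theorem}[{\cite[Theorem~1.3]{BK}}]\label{thm:index-p}
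Given $g\geq 0$ and a finite embedding problem $(\mu\colon\Pi\to B,\ \alpha\colon\Gamma\to B)$, there are a connected \'etale $\ZZ/p\ZZ$-cover $D\to C$ of genus at least $g$ and an epimorphism $\nu\colon\pi_1(D)\to\Gamma$ with $\alpha\circ\nu=\mu|_{\pi_1(D)}$.
\end{theorem}

We also use Pop's theorem, once, and it is our only deep input. We need neither Theorem~\ref{thm:index-p}, nor the construction behind it, nor the criterion of \cite{BHH}. The idea is to enlarge the top group of a twisted wreath product by a direct factor of order $p$. The normal closure of this factor is quasi-$p$, whatever kernel one started with, and it is large enough to retain that kernel (Proposition~\ref{pro:wreath}). The extra factor disappears on restriction to $M$, because $P_g(C)$ turns out not to depend on $g$ (Lemma~\ref{lm:Pg}). An explicit double commutator in $M_1\cap M_2$ then maps to any prescribed element of the kernel. Theorem~\ref{thm:index-p} comes out as a by-product in \S\ref{pf:index-p}.

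Twisted wreath products, the Shapiro map, and the use of commutators between $M_1$ and $M_2$ all come from Haran's method \cite{Haran}; see also \cite[Section~4]{BHH} and \cite[Lemma~13.7.4]{FJ}. There the commutators serve to reach a contradiction, and our computation is a direct version of that argument. Quasi-$p$ groups with large normal subgroups of order prime to $p$ are familiar as well, see for example \cite{GHIOPS}. Among earlier arguments, Jarden's is the closest in spirit, since it also replaces geometry by a good choice of quasi-$p$ groups. However, it gives no control of the open subgroup on which the problem is solved, and such control is needed here.

\section{Solutions of embedding problems for the fundamental group}
By a \emph{finite embedding problem} for a profinite group $F$ we mean a pair of epimorphisms $(\mu\colon F\to B,\ \alpha\colon\Gamma\to B)$ with $\Gamma$ finite. Its \emph{kernel} is $\ker\alpha$. A homomorphism $\nu\colon F\to\Gamma$ with $\alpha\circ\nu=\mu$ is a \emph{weak solution}, and a \emph{proper solution} if it is onto. A finite group is \emph{quasi-$p$} if it is generated by elements of $p$-power order. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

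We quote three results.
\begin{enumerate}
\item[(Po)] Each finite embedding problem for $\Pi$ with quasi-$p$ kernel has a proper solution (Pop \cite[Theorem~B]{Pop}, building on \cite{Raynaud}; see also \cite[Theorem~5.3.4]{Harbater2003}).
\item[(Se)] The group $\Pi$ is projective (Serre \cite[Proposition~1]{Serre}), and hence so are its subgroups \cite[Proposition~22.4.7]{FJ}. That is, each finite embedding problem for a subgroup of $\Pi$ has a weak solution.
\item[(Iw)] A profinite group of rank at most $\aleph_0$ for which all finite embedding problems have proper solutions is free of rank $\aleph_0$ (Iwasawa; see \cite[Section~24.8]{FJ}).
\end{enumerate}

\subsection{Cyclic covers of degree $p$}

\begin{lemma}\label{lm:Pg}
For each $g\geq 0$, the group $P_g(C)$ has infinite index in $\Pi$ and is killed by every homomorphism $\Pi\to\ZZ/p\ZZ$. Thus $P_g(C)=P_0(C)$.
\end{lemma}

\begin{proof}
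For $u\in\mathcal{O}(C)$ let $\chi_u\in\Hom(\Pi,\ZZ/p\ZZ)$ be the character of the Artin--Schreier cover $y^p-y=u$. The map $u\mapsto\chi_u$ is additive, and it is surjective because $C$ is affine. Fix $\xi\in X\smallsetminus C$. If $u$ has a pole at $\xi$ of order $n$ prime to $p$, then the cover is connected and has genus at least $(p-1)(n-1)/2$, by the Riemann--Hurwitz formula \cite[Proposition~3.7.8]{Stichtenoth}.

By Riemann--Roch, for each large $n$ prime to $p$ there is $v_n\in\mathcal{O}(C)$ with a pole of order exactly $n$ at $\xi$. The corresponding genera tend to infinity, so $P_g(C)$ lies in infinitely many subgroups of index $p$ and has infinite index. Now take any $u\in\mathcal{O}(C)$. For large $n$ the pole of $u+v_n$ at $\xi$ also has order $n$, so both $\chi_{u+v_n}$ and $\chi_{v_n}$ kill $P_g(C)$. Hence so does their difference $\chi_u$.
\end{proof}

\subsection{Arbitrary kernel}\label{sec:wreath}
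Let $G_0\leq G$ and $A\lhd\Gamma$ be finite groups and let $\beta\colon G_0\to\Gamma$ be a homomorphism. We let $G_0$ act on $A$ by $a^\rho=a^{\beta(\rho)}$. Take a group $Z=\langle z\rangle$ of order $p$, and regard $G$ and $Z$ as subgroups of $G\times Z$. The set
\[
I=\{f\colon G\times Z\to A\mid f(\tau\rho)=f(\tau)^\rho\text{ for all }\tau\in G\times Z,\ \rho\in G_0\}
\]
is a group under pointwise multiplication, and $f^\sigma(\tau)=f(\sigma\tau)$ defines a right action of $G\times Z$ on it. We form the twisted wreath product
\[
W=I\rtimes(G\times Z),
\]
with its projections $\pr_G\colon W\to G$ and $\pr_Z\colon W\to Z$. Since $f^\rho(1)=f(\rho)=f(1)^{\beta(\rho)}$ for $f\in I$ and $\rho\in G_0$, the \emph{Shapiro map}
\[
\Sh\colon I\rtimes G_0\to\Gamma,\qquad \Sh(f\rho)=f(1)\beta(\rho),
\]
is a homomorphism.

\begin{proposition}\label{pro:wreath}
For each epimorphism $\phi\colon\Pi\to G$ there is a homomorphism $\psi\colon\Pi\to W$ such that
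\begin{enumerate}
\item $\pr_G\circ\psi=\phi$ and $G\times Z\leq\psi(\Pi)$;
\item for each $a\in A$ there is $f\in I\cap\psi(\Pi)$ with $f(1)=a$ and $f(\tau)=1$ for all $\tau\notin G_0\times Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be the normal closure of $z$ in $W$. It is generated by elements of order $p$, so it is quasi-$p$. As $Q\leq\ker\pr_G$, the kernel of $\pr_G\colon QG\to G$ is $Q$. By (Po) there is an epimorphism $\psi\colon\Pi\to QG$ with $\pr_G\circ\psi=\phi$. This gives (1).

Given $a\in A$, define $e\in I$ by $e(\rho)=a^\rho$ for $\rho\in G_0$ and $e(\tau)=1$ for $\tau\notin G_0$. The element $f=(ez^{-1}e^{-1})z=e\,(e^{-1})^z$ belongs to both $Q$ and $I$. Its values are $f(\tau)=e(\tau)e(z\tau)^{-1}$, so it satisfies (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index-p}}\label{pf:index-p}
This subsection is not used in the sequel. Put $r=|X\smallsetminus C|$ and choose a prime $\ell\neq p$. We may replace $\Gamma$ by $\Gamma\times(\ZZ/\ell\ZZ)^{2g+pr}$, with $\alpha$ trivial on the new factor. By (Se) there is a weak solution $\phi\colon\Pi\to\Gamma$. Apply Proposition~\ref{pro:wreath} with $G=G_0=\phi(\Pi)$, $A=\ker\alpha$, and $\beta$ the inclusion.

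By (1), the kernel of $\pr_Z\circ\psi$ is $\pi_1(D)$ for a connected \'etale $\ZZ/p\ZZ$-cover $D\to C$. The map $\nu=\Sh\circ\psi|_{\pi_1(D)}$ lifts $\mu|_{\pi_1(D)}$. Its image contains $G$ by (1) and $A$ by (2), so it is $\Gamma$. If $D$ has genus $g_D$ and $r_D\leq pr$ points at infinity, then
\[
2g_D+r_D-1=\dim_{\ZZ/\ell\ZZ}\Hom(\pi_1(D),\ZZ/\ell\ZZ)\geq 2g+pr,
\]
whence $g_D\geq g$. \qed

\section{Proof of Theorem~\ref{thm:main}}
Let $M$, $M_1$, $M_2$ be as in the theorem. By Lemma~\ref{lm:Pg}, $[\Pi:M]=\infty$.

\subsection*{First reduction}
We may suppose that there are $m_1\in M_1$ and $m_2\in M_2$ such that none of $m_1$, $m_2$, $m_1m_2$ lies in $M$.

As in \cite{BK}, we first arrange that $[M_1:M_1\cap M]=\infty$. If this index is finite, choose an open $U\lhd\Pi$ with $U\cap M_1\leq M$. Then $[U:U\cap M]=\infty$, and we use the pair $(U,M_1)$ instead of $(M_1,M_2)$. Now pick $m_2\in M_2\smallsetminus M$. Each of the sets $M$ and $Mm_2^{-1}$ meets $M_1$ in at most one coset of $M_1\cap M$, so some $m_1\in M_1$ avoids both.

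\subsection*{Second reduction}
It is enough to find a proper solution of a given finite embedding problem
\[
\mathcal{E}=(\mu\colon M\to B,\ \alpha\colon\Gamma\to B).
\]
The field $k(C)$ is countable, so $\Pi$, and with it $M$, has only countably many open subgroups. Thus (Iw) will show that $M$ is free of rank $\aleph_0$. Such a group maps onto every profinite group of rank at most $\aleph_0$, in particular onto $S^\infty$.

\subsection*{Solving $\mathcal{E}$}
Put $A=\ker\alpha$. By (Se), $\mathcal{E}$ has a weak solution $\lambda\colon M\to\Gamma$. Since $M$ is closed and $\ker\lambda$ is open in $M$, a sufficiently small open $L\lhd\Pi$ satisfies
\[
L\cap M\leq\ker\lambda\qquad\text{and}\qquad m_1,\ m_2,\ m_1m_2\notin ML.
\]
Let $\phi\colon\Pi\to G=\Pi/L$ be the quotient map and let $G_0=\phi(M)$. Then $\lambda=\beta\circ\phi|_M$ for a homomorphism $\beta\colon G_0\to\Gamma$. We are in the setting of \S\ref{sec:wreath}; let $\psi\colon\Pi\to W$ be given by Proposition~\ref{pro:wreath}.

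By Lemma~\ref{lm:Pg}, $\pr_Z\circ\psi$ kills $M$. Hence $\psi(m)\in I\phi(m)$ for all $m\in M$, and
\[
\nu=\Sh\circ\psi|_M\colon M\to\Gamma
\]
is defined. We have $\nu(m)\in A\lambda(m)$, so $\nu$ is a weak solution of $\mathcal{E}$. To see that it is proper, we must show that $A\leq\nu(M)$.

Write an element of $W$ as $w=\sigma h$ with $\sigma\in G\times Z$ and $h\in I$. For any $f\in I$, the commutator $[f,w]\in I$ takes at $\tau$ the value $f(\tau)^{-1}h(\tau)^{-1}f(\sigma\tau)h(\tau)$. In particular,
\begin{equation}\label{eq:comm}
f(\sigma\tau)=1\quad\Longrightarrow\quad [f,w](\tau)=f(\tau)^{-1}.
\end{equation}

Now let $a\in A$, and take $f=\psi(x)$, with $x\in\Pi$, as in Proposition~\ref{pro:wreath}(2). Let $\sigma_i$ be the image of $\psi(m_i)$ in $G\times Z$. By the choice of $L$, none of $\sigma_1$, $\sigma_2$, $\sigma_1\sigma_2$ lies in $G_0\times Z$. Thus
\[
f(1)=a,\qquad f(\sigma_1)=f(\sigma_2)=f(\sigma_1\sigma_2)=1.
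\]
Put $f_1=[f,\psi(m_1)]$ and $f_2=[f_1,\psi(m_2)]$. Applying \eqref{eq:comm} to $f$ at $\tau=1$ and at $\tau=\sigma_2$ gives $f_1(1)=a^{-1}$ and $f_1(\sigma_2)=1$. Applying it to $f_1$ at $\tau=1$ then gives $f_2(1)=a$. Since $M_1$ and $M_2$ are normal in $\Pi$,
\[
m=[[x,m_1],m_2]\in M_1\cap M_2\leq M.
\]
Finally $\psi(m)=f_2$, so $\nu(m)=f_2(1)=a$. Hence $\nu$ is a proper solution of $\mathcal{E}$. \qed

\subsection{Proof of Corollary~\ref{cor:open}}
Choose an open $U\lhd\Pi$ with $U\cap N\leq M$. We have $N\not\leq M$ by hypothesis, and $U\not\leq M$ because $M$ has infinite index in $\Pi$ by Lemma~\ref{lm:Pg}. Apply Theorem~\ref{thm:main} to the pair $(U,N)$. \qed

\end{document}
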